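\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bZ{{\mathbb Z}} \def\bP{{\mathbb P}} \def\bE{{\mathbb E}}
\def\sU{{\mathcal U}}
\def\lam{\lambda} \def\gam{\gamma} \def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{\bf A short proof that the two dimensional uniform spanning tree has spectral dimension $16/13$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barlow and Masson found the almost sure exponents for volume growth, return probabilities, exit times and displacement on the uniform spanning tree of $\bZ^2$. We give a short proof of their theorem from the tail bounds for the length of a single infinite loop erased walk. The main step uses the Aldous--Broder algorithm: a vertex enclosed by the generating walk before it leaves a ball is joined to the origin inside that ball. This also improves their bound on the lower tail of the volume.
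\end{abstract}

\section{Introduction}

A finite connected graph has finitely many spanning trees, and picking one with equal probabilities gives its \emph{uniform spanning tree} (UST). Pemantle \cite{Pem} proved that the USTs of the boxes $Q_n=[-n,n]^2\cap\bZ^2$ converge in law. The limit $\sU$ is the UST on $\bZ^2$. Its law $\bP$ is invariant under the symmetries of the lattice. Almost surely $\sU$ is a spanning tree in which each vertex $x$ is the start of exactly one infinite self-avoiding path, the \emph{ray} $\gam_x$. See \cite{BLPS} for background.

There are two classical ways to build a UST from random walk. Wilson's algorithm \cite{Wil} adds loop erased random walks (LERWs) one at a time. The algorithm of Aldous \cite{Ald} and Broder \cite{Bro} runs a single walk and keeps the edge by which it first enters each vertex. Barlow and Masson \cite{BM11} used the first to compute the spectral dimension of $\sU$. We show that the second leads to a much shorter proof.

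Let $\gam(x,y)$ be the path in $\sU$ from $x$ to $y$, and $d(x,y)$ its length. The intrinsic and Euclidean balls in $\bZ^2$ are
$$B_d(x,R)=\{y: d(x,y)\le R\},\qquad B(x,r)=\{y:|x-y|\le r\}.$$
We begin with the volume of intrinsic balls.

\begin{theorem}\label{t:vol}
For $R\ge1$ and $\lam\ge1$,
\begin{align}
\bP\big(|B_d(0,R)|\ge \lam R^{8/5}\big)&\le Ce^{-c\lam^{1/3}},\label{e:vup}\\
\bP\big(|B_d(0,R)|\le \lam^{-1}R^{8/5}\big)&\le Ce^{-c\lam^{1/4}}.\label{e:vlow}
\end{align}
Consequently $cR^{8/5}\le\bE|B_d(0,R)|\le CR^{8/5}$.
\end{theorem}

Given $\sU$, let $X$ be simple random walk on $\sU$, with law $P^x$ when started at $x$. Let $\mu_y$ be the degree of $y$ in $\sU$, put $p_n(x,y)=P^x(X_n=y)/\mu_y$, and set
$$\tau_R=\min\{n: d(0,X_n)>R\},\qquad \wt\tau_r=\min\{n:|X_n|>r\}.$$
The notation $f(t)\approx t^a$ means that $\log f(t)/\log t\to a$ as $t\to\infty$. The next two theorems are the main result.

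\begin{theorem}\label{t:rw}
For $\bP$-almost every $\sU$, $P^0$-almost surely,
$$p_{2n}(0,0)\approx n^{-8/13},\qquad \tau_R\approx R^{13/5},\qquad \wt\tau_r\approx r^{13/4},$$
and $\max_{k\le n}d(0,X_k)\approx n^{5/13}$.
\end{theorem}

The volume growth exponent $d_f$, the walk dimension $d_w$ and the spectral dimension $d_s$ are defined, when they exist, by
$$|B_d(0,R)|\approx R^{d_f},\qquad E^0\tau_R\approx R^{d_w},\qquad p_{2n}(0,0)\approx n^{-d_s/2}.$$

\begin{theorem}\label{t:dims}
Almost surely,
$$d_f(\sU)=\frac85,\qquad d_w(\sU)=\frac{13}5,\qquad d_s(\sU)=\frac{16}{13}.$$
\end{theorem}

By translation invariance the same holds from every base point. These are Theorems 1.2--1.4 of \cite{BM11}, except that the exponent $1/4$ in \eqref{e:vlow} is $1/9$ there. (Volumes are normalized there by a function now known to be comparable to $R^{8/5}$; see Section \ref{s:lerw}.)

In \cite{BM11} Wilson's algorithm is run from successively finer nets, once to bound resistances (Theorem 3.1 there) and once to fill in a region (Proposition 3.2). The lower volume bound (Theorem 3.4) uses the filling in argument inside a search with two levels and four kinds of failure. It also needs estimates on the returns of LERW (Lemmas 2.4 and 3.7), and on the length of LERW in general domains. The walk $X$ is then treated by the theory of \cite{BJKS,KM}. Lawler's later estimate \cite{Law} allows some shortening, which has been incorporated in a 2025 revision of \cite{BM11}; see also the notes \cite{Bar}. The method was refined in \cite{BCK17,BCK21}, and adapted to $\bZ^3$ in \cite{ACHS}.

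Our proof has three steps.
\begin{enumerate}
\item A path in $\sU$ is made of initial segments of two rays. So the tail bounds of \cite{BM10} for one ray control the expected number of vertices at which the two metrics are badly matched.
\item In the Aldous--Broder construction, each vertex enclosed by the walk before it leaves $B(0,r)$ is joined to $0$ within $B(0,r)$. The walk has many independent chances to enclose a large ball. With Step 1 and Markov's inequality this gives Theorem \ref{t:vol}.
\item On a tree, volume bounds limit the number of long branches. Counting edge crossings then gives the behaviour of $X$.
\end{enumerate}
The tail bounds in Step 1 are also an input to \cite{BM11}, and are the only estimates on LERW that we import. We use no result proved in \cite{BM11}, no nets and no general heat kernel theory.

To our knowledge Step 2 is new, although the Aldous--Broder algorithm was already applied to $\bZ^d$ in \cite{Pem}, and a version of it gives the exponents in high dimensions \cite{Hut}. Paths are split into two rays, for another purpose, in \cite[Proposition 2.7]{BM11}. A first moment count of atypical vertices is used for the upper volume bound in $\bZ^4$ in \cite{HH}. Step 3 is an elementary form of arguments from \cite{BCoK,BK,Cro}.

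Sections \ref{s:lerw}, \ref{s:ust} and \ref{s:rw} carry out the three steps. Section \ref{s:met}, which is not needed for the theorems above, recovers the one other theorem in the introduction of \cite{BM11}. We do not treat the finer estimates of \cite[Section 4]{BM11}, such as the off-diagonal heat kernel bounds. The letters $c,C$ stand for positive absolute constants whose values may vary.

\section{Loop erased random walks}\label{s:lerw}

The ray $\gam_0$ has the law of the infinite LERW, the local limit of the loop erasure of a simple random walk run from $0$ until it leaves a large ball \cite[Proposition 14.1]{BLPS}. Let $M_r(x)$ be the number of steps $\gam_x$ takes to leave $B(x,r)$. Its law does not depend on $x$. Put $G(r)=\bE M_r(0)$ and $\kappa=5/4$.

Kenyon \cite{Ken} found the growth exponent, $G(r)\approx r^\kappa$; see also \cite{Mas}. Lawler's estimate \cite{Law} sharpens this to $cr^\kappa\le G(r)\le Cr^\kappa$; see \cite[Corollary 3.15]{Bar} and \cite[Proposition 6.2]{BM10}. The tail bounds we need therefore take the following form.

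\begin{theorem}[{\cite[Theorems 5.8 and 6.7]{BM10}}]\label{t:lerw}
For $r\ge1$ and $\lam>0$,
$$\bP(M_r(0)>\lam r^\kappa)\le Ce^{-c\lam},\qquad
\bP(M_r(0)\le\lam^{-1}r^\kappa)\le Ce^{-c\lam^{2/3}}.$$
\end{theorem}

Since rays are unique, $\gam_0$ and $\gam_y$ merge at some vertex $z$. The path $\gam(0,y)$ consists of the segment of $\gam_0$ from $0$ to $z$ and the segment of $\gam_y$ from $y$ to $z$. We call these its \emph{legs}. The leg starting at $x\in\{0,y\}$ leaves $B(x,r)$ if and only if its length is at least $M_r(x)$. Write
$$U_r=\{y:\gam(0,y)\subset B(0,r)\}.$$

\begin{lemma}\label{l:two}
For $y\ne0$, $r\ge1$ and $\lam>0$,
\begin{align}
\bP\big(d(0,y)\le\lam^{-1}|y|^\kappa\big)&\le Ce^{-c\lam^{2/3}},\label{e:short}\\
\bP\big(y\in U_r,\ d(0,y)>\lam r^\kappa\big)&\le Ce^{-c\lam}.\label{e:long}
\end{align}
\end{lemma}

\begin{proof}
The vertex $z$ is at Euclidean distance at least $|y|/2$ from one of $0$ and $y$, so
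$$d(0,y)\ge\min\{M_{|y|/3}(0),M_{|y|/3}(y)\}.$$
If $y\in U_r$, then each leg stays within distance $2r$ of its starting point, so
$$d(0,y)\le M_{2r}(0)+M_{2r}(y).$$
Now use Theorem \ref{t:lerw} and a union bound. (For $|y|<3$, \eqref{e:short} follows from $d(0,y)\ge1$.)
\end{proof}

\begin{proposition}\label{p:mean}
For $r\ge1$ and $m\ge1$,
\begin{align}
\bE\,|B_d(0,r^\kappa)\setminus B(0,mr)|&\le Cr^2e^{-cm^{2/3}},\label{e:far}\\
\bE\,|U_r\setminus B_d(0,mr^\kappa)|&\le Cr^2e^{-cm}.\label{e:deep}
\end{align}
\end{proposition}

\begin{proof}
For an integer $j\ge1$ there are at most $Cj^2r^2$ vertices with $jr<|y|\le(j+1)r$. By \eqref{e:short}, each lies in $B_d(0,r^\kappa)$ with probability at most $Ce^{-cj^{2/3}}$. Summing over $j\ge\lfloor m\rfloor$ gives \eqref{e:far}. Summing \eqref{e:long} over $y\in B(0,r)$ gives \eqref{e:deep}.
\end{proof}

\begin{remark}
Lawler's estimate only lightens the notation. Sections \ref{s:lerw}--\ref{s:rw} work with $G(r)$ in place of $r^\kappa$, given that $G(r)\approx r^\kappa$ and that $c\lam G(r)\le G(\lam r)\le C\lam^2G(r)$ for $r,\lam\ge1$.
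\end{remark}

\section{Uniform spanning trees}\label{s:ust}

Run simple random walk on a finite connected graph from any vertex, and for each other vertex keep the edge by which the walk first reaches it. The Aldous--Broder theorem \cite{Ald,Bro} says that these edges form a UST.

The same rule, applied to a simple random walk $S$ on $\bZ^2$ started at $0$, produces $\sU$. Indeed, couple $S$ with the walk on $Q_n$ so that they agree until they reach the boundary of $Q_n$. Given finitely many edges, $S$ visits all their endpoints before this time with probability tending to $1$, by recurrence. In that case the two trees agree on these edges. So we may assume that $\sU$ is built from $S$.

Say that $K\subset\bZ^2$ \emph{encloses} $y$ if every infinite self-avoiding lattice path from $y$ meets $K$.

\begin{lemma}\label{l:hull}
Let $K=\{S_0,\dots,S_t\}$. If $K\subset B(0,r)$, then every vertex enclosed by $K$ belongs to $U_r$.
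\end{lemma}

\begin{proof}
The edges kept up to time $t$ form a tree with vertex set $K$. Hence $\gam(x,0)\subset K$ for $x\in K$. Let $y$ be enclosed by $K$. The path $\gam(y,0)$ cannot leave $B(0,r)$ before it meets $K$, since from its first vertex outside $B(0,r)$ we could continue to infinity outside $B(0,r)$, avoiding $K$. Once the path meets $K$ it stays in $K$.
\end{proof}

\begin{proposition}\label{p:ball}
For $s\ge1$ and an integer $m\ge1$, the set $U_{4ms}$ contains a ball $B(z,s)$, for some $z\in\bZ^2$, with probability at least $1-e^{-cm}$.
\end{proposition}

\begin{proof}
There is $q>0$ such that, for all $s\ge1$, the walk stopped on leaving $B(0,3s)$ encloses all of $B(0,s)$ with probability at least $q$. For large $s$ this follows from Donsker's theorem, since with positive probability Brownian motion stays close to a fixed curve in $\{|x|<3\}$ which winds around $\{|x|\le1\}$ and crosses itself. For bounded $s$, prescribe the first steps of the walk so that it traces the boundary of $Q_{\lceil s\rceil}$.

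Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ that $S$ leaves $B(S_{\sigma_i},3s)$. The set $K=\{S_0,\dots,S_{\sigma_m}\}$ lies in $B(0,4ms)$, because $3s+1\le4s$. By the strong Markov property, with probability at least $1-(1-q)^m$ it encloses one of the balls $B(S_{\sigma_i},s)$, $i<m$. Apply Lemma \ref{l:hull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
Write $R=r^\kappa$, so that $R^{8/5}=r^2$. By enlarging $C$ we may assume $\lam\ge81$. Note that $t^2\le|B(0,t)|\le9t^2$ for $t\ge1$.

For the upper tail take $m=(\lam/18)^{1/2}$, so that $|B(0,mr)|\le\lam r^2/2$. On the event in \eqref{e:vup}, at least $\lam r^2/2$ vertices of $B_d(0,R)$ lie outside $B(0,mr)$. Markov's inequality and \eqref{e:far} give \eqref{e:vup}.

For the lower tail we prove slightly more, namely
\begin{equation}\label{e:local}
\bP\big(|B(0,r)\cap B_d(0,r^\kappa)|\le\lam^{-1}r^2\big)\le Ce^{-c\lam^{1/4}}.
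\end{equation}
Put
$$s=2r\lam^{-1/2},\qquad m=\lfloor\lam^{1/4}/3\rfloor,\qquad \rho=4ms.$$
If $s<1$ the event in \eqref{e:local} is empty, so assume $s\ge1$. Since $m\rho\le r$, we have $U_\rho\subset B(0,r)$ and $m\rho^\kappa\le r^\kappa$. Also $\lam^{-1}r^2=s^2/4$. So on the event in \eqref{e:local},
$$\text{either}\quad |U_\rho|<s^2\quad\text{or}\quad |U_\rho\setminus B_d(0,m\rho^\kappa)|\ge 3s^2/4.$$
The first has probability at most $e^{-cm}$ by Proposition \ref{p:ball}. The second has probability at most $C(\rho/s)^2e^{-cm}\le Cm^2e^{-cm}$, by \eqref{e:deep} and Markov's inequality. This proves \eqref{e:local}, and hence \eqref{e:vlow}.

The upper bound on the mean follows by integrating \eqref{e:vup}, and the lower bound from \eqref{e:vlow} with $\lam$ a large constant.
\end{proof}

\section{Random walk estimates}\label{s:rw}

Set
$$V(R)=|B_d(0,R)|,\qquad v(R)=\min_{x\in B_d(0,2R)}|B_d(x,R)|,\qquad u_n=\sum_{k=0}^{n-1}p_k(0,0).$$
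We first record what we need to know about $\sU$.

\begin{lemma}\label{l:as}
Almost surely $V(R)\approx R^{8/5}$ and $v(R)\approx R^{8/5}$, and for each $\eps>0$ and all large integers $r$,
\begin{equation}\label{e:incl}
B_d(0,r^\kappa)\subset B(0,r^{1+\eps}),\qquad U_r\subset B_d(0,r^{\kappa+\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Fix a rational $\eps>0$. Apply Theorem \ref{t:vol} with $\lam=R^\eps$ at each vertex of $B(0,2R)$, a set which contains $B_d(0,2R)$. The total error is at most $CR^2\exp(-cR^{\eps/4})$, which is summable over integers $R$. The Borel--Cantelli lemma gives the claims about $V$ and $v$. Similarly, the bounds in Proposition \ref{p:mean} with $m=r^\eps$ are summable over integers $r$, so both sets there are eventually empty.
\end{proof}

The next lemma holds on any infinite tree with degrees at most $4$.

\begin{lemma}\label{l:tree}
For integers $n,R\ge1$,
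\begin{align}
u_n&\le R+\frac{n}{V(R)},\label{e:green}\\
E^0\tau_R&\le4(R+1)V(R),\label{e:exit}\\
P^0(\tau_{2R}\le n)&\le\frac{u_n}{R}\,\frac{V(3R)}{v(R)}.\label{e:early}
\end{align}
\end{lemma}

\begin{proof}
For a bounded stopping time $\sigma$, let
$$h(x)=\frac1{\mu_x}\sum_{k\ge0}P^0(X_k=x,\ k<\sigma),\qquad\text{so that}\qquad \sum_x\mu_xh(x)=E^0\sigma.$$
Let $xy$ be an edge, with $y$ further from $0$ than $x$. Up to time $\sigma$ the expected number of steps from $x$ to $y$ is $h(x)$, and from $y$ to $x$ it is $h(y)$. On a tree these two kinds of step alternate, beginning with the first kind. Hence
\begin{equation}\label{e:lip}
0\le h(x)-h(y)\le1.
\end{equation}

Take $\sigma=n$. Then $h(0)=u_n$, so $h\ge u_n-R$ on $B_d(0,R)$. Thus $n\ge(u_n-R)V(R)$, which is \eqref{e:green}.

Next take $\sigma=\tau_R\wedge n$. Then $h$ vanishes outside $B_d(0,R)$, so \eqref{e:lip} gives $h\le h(0)\le R+1$. Thus $E^0\sigma\le4(R+1)V(R)$, and \eqref{e:exit} follows on letting $n\to\infty$.

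For \eqref{e:early}, let $A$ be the set of vertices $z$ with $d(0,z)=R$ which lie on the path from $0$ to some vertex $x_z$ with $d(0,x_z)=2R$. For distinct $z,z'\in A$ we have $d(x_z,x_{z'})>2R$. So the balls $B_d(x_z,R)$ are disjoint subsets of $B_d(0,3R)$, and
$$|A|\le V(3R)/v(R).$$
The walk from $0$ hits a given $z\in A$ before returning to $0$ with probability at most $1/(\mu_0R)$. Indeed, its first step must be along $\gam(0,z)$, and its later steps along this path are those of a fair gambler's ruin on $\{0,\dots,R\}$. If $\tau_{2R}\le n$, then at some time $k<n$ the walk is at $0$ and goes on to hit $A$ before returning to $0$. By a union bound and the Markov property,
$$P^0(\tau_{2R}\le n)\le\sum_{k<n}P^0(X_k=0)\frac{|A|}{\mu_0R}=\frac{u_n|A|}{R},$$
which proves \eqref{e:early}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:rw} and \ref{t:dims}]
Fix a tree satisfying Lemma \ref{l:as}. It has $d_f=8/5$, and $V(3R)/v(R)=R^{o(1)}$. Taking $R=\lceil n^{5/13}\rceil$ in \eqref{e:green} gives
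\begin{equation}\label{e:un}
u_n\le n^{5/13+o(1)}.
\end{equation}
Below, $\eps\in(0,1)$ is arbitrary.

\smallskip\noindent\emph{Exit times and displacement.}
By \eqref{e:exit} and Markov's inequality, and by \eqref{e:early} and \eqref{e:un},
$$P^0(\tau_R>R^{13/5+\eps})\le R^{-\eps+o(1)},\qquad
P^0(\tau_{2R}\le R^{13/5-\eps})\le R^{-5\eps/13+o(1)}.$$
Both bounds are summable along $R=2^j$. As $\tau_R$ is nondecreasing in $R$, the Borel--Cantelli lemma gives $\tau_R\approx R^{13/5}$, $P^0$-a.s. The second bound and \eqref{e:exit} also give $E^0\tau_R\approx R^{13/5}$, that is, $d_w=13/5$.

Since $\max_{k\le n}d(0,X_k)>R$ exactly when $\tau_R\le n$, this maximum is $\approx n^{5/13}$. The walk stays in $U_r$ before time $\wt\tau_r$, so \eqref{e:incl} yields
$$\tau_{r^\kappa}\le\wt\tau_{r^{1+\eps}},\qquad \wt\tau_r\le\tau_{r^{\kappa+\eps}}$$
for large integers $r$. By monotonicity, $\wt\tau_r\approx r^{13\kappa/5}=r^{13/4}$.

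\smallskip\noindent\emph{Return probabilities.}
By reversibility, $p_{2n}(0,0)=\sum_xp_n(0,x)^2\mu_x$. This is nonincreasing in $n$, because the transition operator is a contraction of $\ell^2(\mu)$. So by \eqref{e:un},
$$p_{2n}(0,0)\le u_{2n}/n\le n^{-8/13+o(1)}.$$
Now let $R=\lceil n^{5/13+\eps}\rceil$. By \eqref{e:early} and \eqref{e:un}, $P^0(\tau_{2R}\le n)\le1/2$ for large $n$. The Cauchy--Schwarz inequality then gives
$$\frac14\le\Big(\sum_{x\in B_d(0,2R)}p_n(0,x)\mu_x\Big)^2\le4V(2R)\,p_{2n}(0,0).$$
Thus $p_{2n}(0,0)\ge n^{-8/13-8\eps/5-o(1)}$. Hence $p_{2n}(0,0)\approx n^{-8/13}$, and $d_s=16/13$.
\end{proof}

\section{Comparison of the two metrics}\label{s:met}

The proof above bypasses \cite[Theorem 1.1]{BM11}, which compares whole balls in the two metrics. We close by deducing that result from \eqref{e:local}. The upper bound in (b) is $C(\eps)\lam^{-4/15+\eps}$ in \cite{BM11}; sharper estimates for a single pair of points are in \cite{BCK21}.

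\begin{theorem}\label{t:met}
Let $r\ge1$ and $\lam\ge1$.\\
(a) $\bP\big(B_d(0,\lam^{-1}r^\kappa)\not\subset B(0,r)\big)\le Ce^{-c\lam^{2/3}}$.\\
(b) $\bP\big(B(0,r)\not\subset B_d(0,\lam r^\kappa)\big)\le C\lam^{-1/3}$. For each $\eps>0$ this probability is at least $c\lam^{-4/5-\eps}$ when $\lam\ge\lam_0(\eps)$.
\end{theorem}

The next lemma shows that one exceptional vertex forces many, so that first moments again suffice.

\begin{lemma}\label{l:unif}
Let $r,a\ge1$. With probability at least $1-Ce^{-ca}$, for every $x\in B(0,2r)$ there are at least $r^2/a^6$ vertices $y$ with $|x-y|\le r/a$ and $d(x,y)\le r^\kappa/a$.
\end{lemma}

\begin{proof}
Let $D(x,t)$ be the closed ball of radius $t$ in the metric
$$\max\{|x-y|,\ r^{1-\kappa}d(x,y)\}.$$
For $t\le r$ it contains $B(x,t)\cap B_d(x,t^\kappa)$. Put $a_j=2^ja$, $t_j=r/a_j$ and $n_j=r^2/a_j^6=t_j^2/a_j^4$. For each $y$,
$$\bP(|D(y,t_j)|<64n_j)\le Ce^{-ca_j}.$$
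This follows from \eqref{e:local} if $t_j\ge1$, and from $|D(y,t_j)|\ge1$ otherwise.

Suppose that $|D(x,t_0)|<n_0$ for some $x\in B(0,2r)$. Since $n_j\to0$, there is a least $j\ge1$ with $|D(x,t_j)|\ge n_j$. Each $y\in D(x,t_j)$ lies in $B(0,3r)$ and satisfies
$$|D(y,t_j)|\le|D(x,t_{j-1})|<n_{j-1}=64n_j.$$
By Markov's inequality, the probability that $B(0,3r)$ contains at least $n_j$ such vertices is at most $Ca_j^6e^{-ca_j}$. Sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:met}]
We may assume that $\lam$ is large.

(a) If the inclusion fails, $B_d(0,r^\kappa/\lam)$ contains a vertex $x$ with $r<|x|\le2r$. On the event of Lemma \ref{l:unif} with $a=\lam$, there are then at least $r^2/\lam^6$ vertices $y$ with $r/2\le|y|\le3r$ and $d(0,y)\le2r^\kappa/\lam$. By \eqref{e:short} and Markov's inequality, this has probability at most $C\lam^6e^{-c\lam^{2/3}}$.

(b) Let $|y|\le2r$ and $k=\lam^{3/4}$. By Wilson's algorithm \cite{Wil,BLPS}, given $\gam_0$, the leg of $\gam(0,y)$ from $y$ is the loop erasure of a simple random walk from $y$ stopped on hitting $\gam_0$. Beurling's estimate \cite[Theorem 6.8.1]{LL} says that a walk started within $2r$ of an infinite connected set travels a distance $kr$ without hitting it with probability at most $Ck^{-1/2}$. This bounds the probability that the leg leaves $B(y,kr)$. The same argument, with $0$ and $y$ exchanged, applies to the other leg. If neither leg leaves its ball then $d(0,y)\le M_{kr}(0)+M_{kr}(y)$, so
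$$\bP(d(0,y)>\lam r^\kappa/2)\le Ck^{-1/2}+Ce^{-c\lam/k^\kappa}\le C\lam^{-3/8}.$$
Suppose some $x\in B(0,r)$ has $d(0,x)>\lam r^\kappa$. On the event of Lemma \ref{l:unif} with $a^6=\lam^{1/24}$, at least $r^2\lam^{-1/24}$ vertices $y\in B(0,2r)$ have $d(0,y)>\lam r^\kappa/2$. Markov's inequality gives the upper bound, as $3/8-1/24=1/3$.

For the lower bound we follow \cite[Lemma 2.6 and Proposition 2.7]{BM11}, which adapt \cite[Theorem 14.3]{BLPS}. Let $\ell=\lfloor r\rfloor$, $w=(\ell,0)$ and $k=\lceil\lam^{4/5+\eps}\rceil$. List the $8k$ points $x_i$ of $\ell\bZ^2$ on the boundary of $Q_{k\ell}$ in cyclic order. If each $\gam(x_i,x_{i+1})$ stayed in the open disc of radius $k\ell$ about $x_i$, these paths would form a closed path avoiding $0$ and winding once around it. This is impossible in a tree. By symmetry, $\gam(0,w)$ therefore reaches distance $k\ell$ from $0$ with probability at least $1/(8k)$. In that case one of its legs moves at least $(k-1)\ell>kr/4$ from its starting point. Hence
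$$\bP(d(0,w)>\lam r^\kappa)\ge\frac1{8k}-2\,\bP(M_{kr/4}(0)\le\lam r^\kappa)\ge\frac1{8k}-Ce^{-c\lam^{5\eps/6}},$$
which is at least $c\lam^{-4/5-\eps}$ for $\lam\ge\lam_0(\eps)$.
\end{proof}

\end{document}
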